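\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,natbib,hyperref}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\Pr}{\mathsf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{^{\top}}
\newcommand{\suman}{\sum_{i=1}^{n}}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\Yt}{\widetilde{Y}}
\DeclareMathOperator{\logit}{logit}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Extended rank likelihood with ties]{The extended rank likelihood for data with ties: efficiency and a Bernstein--von Mises theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a random vector whose dependence is described by a parametric copula and whose margins are unknown and may have atoms, as with binary, ordinal, count or zero-inflated data. The copula parameter is often estimated by Hoff's extended rank likelihood. In the presence of ties this function is not the likelihood of the observed ranks, and its efficiency has been an open question. We prove that it has the quadratic expansion of an ordinary likelihood, with the semiparametrically efficient score and information, uniformly over all marginal distributions. When the parameter is identified, the associated posterior satisfies the Bernstein--von Mises theorem and the maximiser is efficient. The assumptions allow unbounded copula densities and cover the Gaussian copula in any fixed dimension. The proof expands the likelihood in an experiment with fixed order statistics, and combines this with an entropy bound on the dependence between ranks and order statistics.
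\end{abstract}

\maketitle

\section{Introduction}

Let $Y=(Y_1,\dots,Y_d)\tr$, $d\ge2$, be a vector of responses recorded on different scales. In a household survey, for example, one component may be an income with a point mass at zero, another the number of children, and a third an ordinal level of education. A standard model for such data is
\begin{equation}\label{eq:model}
 Y_j=F_j^{-1}(U_j),\qquad j=1,\dots,d,
\end{equation}
where the distribution functions $F_j$ are unknown and the latent vector $U$ follows a copula $C(\cdot;\theta_0)$ from a parametric family with densities $c(\cdot;\theta)$. The aim is to estimate $\theta_0$ from $n$ independent copies $(Y_{1i},\dots,Y_{di})\tr$ of $Y$.

If $F_j$ has atoms, the ranks no longer approximate the latent variables, and estimators designed for continuous data can be inconsistent \citep{GN07}. \citet{Hoff07} proposed to use only the order constraints that the data impose on the latent sample,
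\[
 D_n=\big\{(u_{ji})\in(0,1)^{d\times n}:\ u_{ji}<u_{jl}\ \text{ whenever }\ Y_{ji}<Y_{jl}\big\},
\]
and to base inference on the \textbf{extended rank likelihood}
\begin{equation}\label{eq:erl}
 L_n(\theta)=\int_{D_n}\prod_{i=1}^n c(u_i;\theta)\,du_1\cdots du_n .
\end{equation}
A prior $\Pi$ for $\theta$ then gives the posterior $\Pi_n(d\theta)\propto L_n(\theta)\,\Pi(d\theta)$. It requires no model for the margins, and for the Gaussian copula it is easy to sample. It has become a common tool for mixed data, for instance in graphical models \citep{DL11} and factor models \citep{MDCL13}.

The published efficiency theory concerns continuous margins. Following \citet{BR97}, \citet{HNW14} proved local asymptotic normality of the rank likelihood for Gaussian copulas. \citet{SAW14} constructed an efficient rank-based estimator in the same model, and \citet{CFT06} an efficient sieve estimator for general copulas. For data with ties, \citet{MDCL13} proved consistency of $\Pi_n$ at almost every Gaussian copula and left its efficiency open. The recent work of \citet{FG26} on deep generative copulas also concerns identifiability and consistency. Moment estimators are available for some types of mixed data \citep{FLNZ17}, but they are not designed to be efficient.

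Using $\Pi_n$ as an ordinary posterior presumes that
\begin{equation}\label{eq:bvm}
 \sup_{B}\Big|\Pi_n\big(\sqrt n(\theta-\theta_0)\in B\big)-\mathsf N_p\big(I_*^{-1}\Delta_n,\,I_*^{-1}\big)(B)\Big|=o_P(1),
\end{equation}
where $B$ runs over the Borel sets, and $\Delta_n$ and $I_*$ are the normalised efficient score and the efficient information in model \eqref{eq:model}. To our knowledge \eqref{eq:bvm} has not been proved for data with ties, even for the Gaussian copula. The obstacle is that $L_n$ is then only a generalised likelihood, a point also made by \citet{FG26}. It would be the probability of the observed pattern if the sizes of the tied groups had been fixed in advance. In fact these sizes are random and depend on the latent ranks, and their number can grow almost as fast as $n$. The argument of \citet{HNW14} uses the fact that the rank likelihood ratio is a conditional expectation of a true likelihood ratio given the data, and this fails here.

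In this paper we prove \eqref{eq:bvm} for arbitrary margins that identify $\theta_0$. We also show that the maximiser of $L_n$ is efficient. Continuous margins are not excluded, but our subject is the effect of ties.

Two of our steps have counterparts in the work of \citet{OHN19} on a different problem, pseudo-likelihood estimation from regression residuals. They compare a sum of unbounded scores evaluated at perturbed observations with its oracle version in two steps. A boundary strip of polynomially small width is removed, which is possible because the score grows more slowly than $u^{-1/2}$. In the remaining region the displacement of the observations cancels, to first order, with the displacement of their marginal distribution functions. We use such trimming in Lemma~\ref{lem:g}. Lemma~\ref{lem:score} contains an analogous cancellation, which follows from the orthogonality of a discretised efficient score to the scores of the margins.

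These lemmas give an expansion of $L_n$, with an exponentially small exceptional probability, in an artificial experiment where the marginal order statistics are fixed. To return to the actual data we show that the joint law of the latent ranks and order statistics is within a power of $\log n$, in relative entropy, of a product law (Lemma~\ref{lem:transfer}). That bound does not involve the margins, which is why their atoms need no restriction.

Section~\ref{sec:main} states the assumptions and results. Section~\ref{sec:examples} checks the assumptions for common models, and Section~\ref{sec:discussion} discusses their scope. The appendices contain the proofs.

\section{Main results}\label{sec:main}

Throughout, $\Theta\subset\RR^p$ is open, $\theta_0\in\Theta$, the densities $c(\cdot;\theta)$ are positive on $(0,1)^d$, and $F_j^{-1}(u)=\inf\{y:F_j(y)\ge u\}$. Probabilities and expectations without a subscript refer to $\theta_0$, and we often omit the argument $\theta_0$.

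\subsection{Regularity assumptions on the copula family}

Growth at the boundary is conveniently measured on the logistic scale. Put $x_j=\logit u_j$, $b(u)=1+\max_j|x_j|$ and
\[
 \psi(u;\theta)=\frac{\partial\log c(u;\theta)}{\partial\theta},\qquad
 \ell_j(u;\theta)=\frac{\partial\log c(u;\theta)}{\partial x_j}=u_j(1-u_j)\frac{\partial\log c(u;\theta)}{\partial u_j}.
\]

\noindent\textbf{Assumption (C1).} The function $\log c$ is twice continuously differentiable in $(x,\theta)$. For each compact $\Theta_1\subset\Theta$ there are $K<\infty$ and $m\ge1$ such that $\log c$ and its first and second partial derivatives in $(x,\theta)$ are bounded in absolute value by $Kb(u)^m$ on $(0,1)^d\times\Theta_1$.

\medskip

\noindent\textbf{Assumption (C2).} For each $j$ the conditional moment $\E[\ell_j(U)^4\mid U_j]$ is essentially bounded.

\begin{remark}
Both assumptions allow unbounded densities and scores. The version of (C2) with second moments is the usual condition for boundedness of the score operator of the margins; see \citet[Section~4.7]{BKRW93} and \citet[Section~2.3]{SAW14}.
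\end{remark}

\subsection{The assumption on the marginal distributions}

Let $H(y;\theta)=C(F_1(y_1),\dots,F_d(y_d);\theta)$. The margins enter only through the following identifiability condition, and only in Theorem~\ref{thm:bvm} and its corollary.

\medskip

\noindent\textbf{Assumption (I).} There is $\kappa_0>0$ such that for all $\theta\in\Theta$
\[
 \sup_{y\in\RR^d}|H(y;\theta)-H(y;\theta_0)|\ge\kappa_0\min\{\|\theta-\theta_0\|,1\}.
\]

\subsection{The efficient score}

Let $\mathcal A$ be the space of vectors $A=(A_1,\dots,A_d)$ of Lipschitz functions on $[0,1]$ that vanish at $0$ and $1$. For $A\in\mathcal A$ define
\[
 s_A(u;\theta)=\sum_{j=1}^d\Big\{A_j'(u_j)+\frac{A_j(u_j)}{u_j(1-u_j)}\,\ell_j(u;\theta)\Big\}.
\]
For small $\tau$, consider the submodel with parameter $\theta_0+\tau h$ and margins $F_j+\tau A_j\circ F_j$. It is the image under \eqref{eq:model} of the path in Lemma~\ref{lem:paths}. Hence it is differentiable in quadratic mean with score $\E[h\tr\psi(U)+s_A(U)\mid Y]$ \citep[Proposition~A.5.5]{BKRW93}.

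Let $\mathcal T$ be the $L^2$-closure of $\{\E[s_A(U)\mid Y]:A\in\mathcal A\}$. The efficient score $\psi_*(Y)$ is the componentwise projection of $\E[\psi(U)\mid Y]$ on the orthogonal complement of $\mathcal T$. Put
\[
 I_*=\E\,\psi_*(Y)\psi_*(Y)\tr,\qquad \Delta_n=\frac1{\sqrt n}\suman\psi_*(Y_{1i},\dots,Y_{di}).
\]
Suppose $I_*$ is nonsingular. By the convolution theorem, $I_*^{-1}$ is a lower bound for the asymptotic covariance of estimators that are regular along these submodels, whether or not they are based on ranks. An estimator is \textbf{efficient} if
\begin{equation}\label{eq:eff}
 \sqrt n(\widehat\theta_n-\theta_0)=I_*^{-1}\Delta_n+o_P(1);
\end{equation}
it is then regular along these submodels and attains the bound \citep[Sections~25.3--25.4]{vdV98}.

\subsection{Main results}

The first theorem holds uniformly over all margins, with any number and arrangement of atoms.

\begin{theorem}\label{thm:lan}
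Suppose that (C1) and (C2) hold. There is $\kappa>0$ such that for every $\gamma>0$
\[
 \sup_{F_1,\dots,F_d}\Pr\bigg(\sup_{\|h\|\le(\log n)^\gamma}\Big|\log\frac{L_n(\theta_0+h/\sqrt n)}{L_n(\theta_0)}-h\tr\Delta_n+\tfrac12h\tr I_*h\Big|>n^{-\kappa}\bigg)\to0 .
\]
\end{theorem}

\begin{theorem}\label{thm:bvm}
Suppose that (C1), (C2) and (I) hold. Then $I_*$ is nonsingular and the following statements are true.
\begin{enumerate}
\item[(i)] If the prior is a probability measure with a Lebesgue density that is continuous and positive at $\theta_0$, then \eqref{eq:bvm} holds.
\item[(ii)] If $\Theta_1\subset\Theta$ is compact and contains $\theta_0$ in its interior, then every measurable maximiser of $L_n$ over $\Theta_1$ satisfies \eqref{eq:eff}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:cred}
Under the assumptions of Theorem~\ref{thm:bvm}(i), the vector of marginal posterior medians satisfies \eqref{eq:eff}. So does the posterior mean if the prior has a finite first moment. The equal-tailed credible interval of level $1-\alpha$ for any component of $\theta$ has coverage tending to $1-\alpha$.
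\end{corollary}

\section{Examples}\label{sec:examples}

\subsection{Gaussian and Student copulas}

Let $\theta$ consist of the off-diagonal entries of a positive definite correlation matrix $\Sigma$. For the Gaussian copula, with $z_j=\Phi^{-1}(u_j)$,
\[
 \log c=-\tfrac12\log\det\Sigma+\tfrac12\big(z\tr z-z\tr\Sigma^{-1}z\big).
\]
The derivative $\dot z_j=dz_j/dx_j=u_j(1-u_j)/\Phi'(z_j)$ is bounded by Mills' inequality, and $d^2z_j/dx_j^2=(1-2u_j)\dot z_j+z_j\dot z_j^2$. This gives (C1). Further, $\ell_j=\dot z_j\{z_j-(\Sigma^{-1}z)_j\}$. The factor in braces is Gaussian and uncorrelated with $z_j$, which gives (C2).

For the Student copula with fixed degrees of freedom $\nu$, let $z_j$ be the $t_\nu$-quantile of $u_j$. Up to a smooth function of $\Sigma$, $\log c$ is a linear combination of $\log(\nu+z\tr\Sigma^{-1}z)$ and the terms $\log(\nu+z_j^2)$. The first two derivatives of $z_j$ in $x_j$ are $O(1+|z_j|)$, and $\log(1+|z_j|)=O(1+|x_j|)$. Thus (C1) holds and $\ell_j$ is bounded.

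In both families each bivariate margin of $C$, at any interior point, has a positive derivative with respect to the corresponding correlation. Hence (I) holds as soon as no $Y_j$ is constant. In particular, \emph{\eqref{eq:bvm} holds in the Gaussian copula model of \citet{Hoff07} at every positive definite correlation matrix and for all nondegenerate margins.}

\subsection{Archimedean copulas}

Put $y_j=-\log u_j$. Both $y_j$ and $\log y_j$ are $O(b)$ and have bounded first and second derivatives in $x_j$. For the Clayton family, $\theta>0$,
\[
 \log c=k(\theta)+(1+\theta)\sum_jy_j-(d+1/\theta)\log\Big(\sum_je^{\theta y_j}-d+1\Big)
\]
with $k$ smooth, and the argument of the logarithm is at least $\max_je^{\theta y_j}$. For the bivariate Gumbel family, $\theta>1$, with $w=(y_1^\theta+y_2^\theta)^{1/\theta}$,
\[
 \log c=y_1+y_2-w+(\theta-1)\log(y_1y_2)+(1-2\theta)\log w+\log(w+\theta-1).
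\]
In both cases differentiation shows that (C1) holds and that $\ell_j$ is bounded. The same is true of the Frank family with $\theta>0$, whose density is smooth and positive on the closed cube. For a scalar parameter ranging over an interval, (I) holds if $\theta\mapsto H(y;\theta)$ has a positive derivative for one $y$.

\subsection{Ordinal and count data}

If every $Y_j$ takes finitely many values, \eqref{eq:model} is a multinomial model indexed by $\theta$ and the marginal thresholds, and $\mathcal T$ is spanned by the threshold scores. Thus \eqref{eq:eff} is the expansion of the joint maximum likelihood estimator, which for the bivariate Gaussian copula is the polychoric estimator of \citet{Olsson79}. For counts with unbounded support, or for mixed data, the nuisance parameter is infinite-dimensional. The posterior then attains the bound without any computation of $\psi_*$ and without a tuning parameter.

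\section{Conclusions and further discussion}\label{sec:discussion}

The extended rank likelihood ignores the sizes of the tied groups as a source of information, and it ignores their dependence on the latent ranks. Our results show that neither omission matters to first order. Credible intervals computed from it need no sandwich correction. Since Theorem~\ref{thm:lan} is uniform in the margins, it also covers data rounded to a precision that changes with $n$.

We have assumed a correctly specified copula, a fixed dimension and complete observations. The results do not cover copulas with a singular component, parameters on the boundary of $\Theta$, or missing data. The exponent $\kappa$ comes from an interpolation argument and we have not tried to optimise it.

\appendix
\numberwithin{equation}{section}

\section{Proofs of the main results}

Assumptions (C1) and (C2) are in force throughout the appendices. Let $m$ be the exponent in (C1) for a closed ball centred at $\theta_0$. The letter $K$ denotes a constant that may change from line to line but does not depend on $n$ or on the margins. For a fixed $\gamma>1$, which is no loss of generality, put
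\[
 r_n=n^{-1/2}(\log n)^\gamma,\qquad \Theta_n=\{\theta:\|\theta-\theta_0\|\le r_n\}.
\]
We write $\|\cdot\|_q$ for the $L^q$-norm under $\theta_0$. Since copulas have uniform margins,
\begin{equation}\label{eq:tail}
 \Pr_\theta\{b(U)>1+z\}\le2d\,e^{-z},\qquad z\ge0,\ \theta\in\Theta .
\end{equation}
A family of events is called \emph{rare} if, for some $a>0$ and all large $n$, their probabilities are at most $\exp(-n^a)$, uniformly in all other indices.

\medskip

\noindent\textit{A grid adapted to the atoms.} Put $\eps=n^{-1/(10d)}$ and let $\mathcal R_j$ be the closure of the range of $F_j$. Start from $t_{j0}=0$. Given $t_{jk}$, let $t_{j,k+1}$ be the smallest point of $\mathcal R_j\cap[t_{jk}+\eps,1-\eps]$; if this set is empty, put $t_{j,k+1}=1$ and stop. The \emph{cells} $(t_{jk},t_{j,k+1}]$ have length at least $\eps$. The interval $(t_{jk}+\eps,t_{j,k+1}-\eps)$ contains no point of $\mathcal R_j$, so $F_j^{-1}$ is constant on it. We call $(t_{jk}+2\eps,t_{j,k+1}-2\eps)$ the \emph{core} of the cell. It may be empty, and the rest of the cell has length at most $4\eps$.

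For $u\in(0,1)^d$ let $G(u)$ record the cell of each coordinate. Let $V(u)$ record each coordinate exactly, unless it lies in a core, in which case only that core is recorded. The vector $(F_j^{-1}(u_j))_j$ is a function of $V(u)$. Because the grid points lie in $\mathcal R_j$, this vector determines $G(u)$ as long as no $u_j$ is a grid point. Writing $G=G(U)$ and $V=V(U)$, we have, up to null sets,
\begin{equation}\label{eq:nested}
 \sigma(G)\subset\sigma(Y)\subset\sigma(V).
\end{equation}

Lemma~\ref{lem:g} in Appendix~\ref{app:g} constructs directions $A^{(1)},\dots,A^{(p)}\in\mathcal A$ and an exponent $\eta\in(0,1/16]$, and describes the functions
\begin{equation}\label{eq:defs}
 \psi^\circ_\theta=\big(\psi_k(\cdot;\theta)-s_{A^{(k)}}(\cdot;\theta)\big)_{k=1}^p,\qquad
 \bar\psi_\theta=\E_\theta[\psi^\circ_\theta\mid V],\qquad
 g=\E[\psi^\circ_{\theta_0}\mid G].
\end{equation}
All three are regarded as functions of $u$. We put $I_n=\E\,gg\tr$ and $\kappa=\eta/(60d)$, so that $\eps^\eta=n^{-6\kappa}$.

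\subsection{Some results on an experiment with fixed order statistics}

Fix an array $o$ with $0<o_{j1}<\dots<o_{jn}<1$ for each $j$. Let $Z_1,\dots,Z_n$ be independent with density $c(\cdot;\theta)$, let $R_{ji}(Z)$ be the rank of $Z_{ji}$ among $Z_{j1},\dots,Z_{jn}$, and put
\[
 \Ut_{ji}=o_{j,R_{ji}(Z)},\qquad \Yt_{ji}=F_j^{-1}(\Ut_{ji}).
\]
If $y$ is a possible value of the array $\Yt$, then, apart from a null set, $\Yt=y$ exactly when $Z$ satisfies the order constraints of $y$. Therefore \eqref{eq:erl}, computed from $y$, equals
\begin{equation}\label{eq:exact}
 L_n(\theta)=\Pr_\theta(\Yt=y).
\end{equation}
In this experiment $L_n$ is thus a true likelihood. We call $o$ \emph{regular} if it avoids the grid points and $\max_{j,r}|o_{jr}-r/n|\le n^{-1/2}\log n$.

The actual data arise from the same formula, with $(R(Z),o)$ replaced by the ranks and order statistics $(R,O)$ of the latent sample $U_1,\dots,U_n$. The first lemma controls the dependence between $R$ and $O$. The use of relative entropy to transfer very small probabilities is familiar from the theory of hydrodynamic limits \citep[Appendix~1]{KL99}.

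\begin{lemma}\label{lem:transfer}
Let $\mathcal B$ be a Borel set of pairs $(r,o)$ such that $\Pr\{(R,o)\in\mathcal B\}\le q_n<1$ for every fixed $o$. Then
\[
 \Pr\{(R,O)\in\mathcal B\}\le\frac{K(\log n)^{m+1}}{\log(1/q_n)} .
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the law of the order statistics of $d$ independent uniform samples. Put $\Lambda(r,o)=\sum_i\log c(o_{1,r_{1i}},\dots,o_{d,r_{di}})$. Under Lebesgue measure the ranks are uniformly distributed and independent of the order statistics. Hence
\[
 \Pr(R=r,\,O\in do)=(n!)^{-d}e^{\Lambda(r,o)}\lambda(do).
\]
Let $O^*$ have law $\lambda$ and be independent of the sample. By Jensen's inequality, the relative entropy $\mathcal K$ of the law of $(R,O)$ with respect to the law of $(R,O^*)$ satisfies
\[
 \mathcal K=\E\Big[\Lambda(R,O)-\log\int e^{\Lambda(R,o)}\lambda(do)\Big]\le\E\big[\Lambda(R,O)-\Lambda(R,O^*)\big].
\]

Put $x_{ji}=\logit U_{ji}$ and $x^*_{ji}=\logit O^*_{j,R_{ji}}$, and let $\Xi$ be the largest absolute value of all these variables. Taylor's formula on the logistic scale and (C1) give
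\[
 \Big|\Lambda(R,O^*)-\Lambda(R,O)-\sum_{j,i}\ell_j(U_i)(x^*_{ji}-x_{ji})\Big|
 \le K(1+\Xi)^m\sum_{j,r}(\logit O^*_{jr}-\logit O_{jr})^2 .
\]
The difference $x^*_{ji}-x_{ji}$ is a function of $O^*$ and $U_{j1},\dots,U_{jn}$. Given these variables, $\ell_j(U_i)$ has mean zero by Lemma~\ref{lem:paths}(ii). So the linear term has expectation zero.

Each of $\logit O_{jr}$ and $\logit O^*_{jr}$ is distributed as $\log\Gamma_r-\log\Gamma'_{n+1-r}$, with independent standard gamma variables of the indicated shapes. The cumulants of $\log\Gamma_r$ are polygamma values, which gives $\|\log(\Gamma_r/r)\|_4^2\le K/r$. Also $\|(1+\Xi)^m\|_2\le K(\log n)^m$, because logistic variables have exponential tails. By the Cauchy--Schwarz inequality,
\[
 \mathcal K\le K(\log n)^m\sum_{r=1}^n\Big(\frac1r+\frac1{n+1-r}\Big)\le K(\log n)^{m+1}.
\]
Finally $\Pr\{(R,O^*)\in\mathcal B\}\le q_n$. The data processing inequality for the indicator of $\mathcal B$ gives $\Pr\{(R,O)\in\mathcal B\}\log(1/q_n)\le\mathcal K+\log2$.
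\end{proof}

In the next two lemmas $L_n$ is computed from $\Yt$. For regular $o$ the statistic $\widetilde\Delta_n=n^{-1/2}\sum_ig(\Ut_i)$ is a function of $\Yt$.

\begin{lemma}\label{lem:score}
Uniformly over regular arrays $o$ and over the margins, the event
\[
 \sup_{\theta\in\Theta_n}\big\|n^{-1/2}\nabla\log L_n(\theta)-\widetilde\Delta_n+\sqrt n\,I_n(\theta-\theta_0)\big\|>n^{-2\kappa}
\]
is rare under $\theta_0$.
\end{lemma}

\begin{proof}
Fix $\theta\in\Theta_n$. Until the last step, $Z_1,\dots,Z_n$ are drawn under $\theta$. Write $\GG_nf=n^{-1/2}\sum_i\{f(Z_i)-\E_\theta f\}$. As in \citet{BR97} and \citet{HNW14}, the invariance of the order constraints allows us to subtract any score of the margins. Indeed, \eqref{eq:exact} and Lemma~\ref{lem:paths}(iii) give
\begin{equation}\label{eq:scoreid}
 \nabla\log L_n(\theta)=\E_\theta\Big[\suman\psi^\circ_\theta(Z_i)\Bigm|\Yt\Big].
\end{equation}

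\noindent\textit{Averaging within the atoms.} Let $\mathcal G$ be the event that for each $j$ and each nonempty core $(\alpha,\beta)$ of the $j$th coordinate
\[
 \#\{i:Z_{ji}\le\alpha\}>n(\alpha-\eps/2),\qquad\#\{i:Z_{ji}<\beta\}<n(\beta+\eps/2).
\]
Its complement is rare by Hoeffding's inequality. The event $\mathcal G$ is determined by $V(Z_1),\dots,V(Z_n)$, and we claim that on $\mathcal G$ so is $\Yt$. If $Z_{ji}$ lies in no core, these variables determine its rank. If $Z_{ji}\in(\alpha,\beta)$, then regularity of $o$ gives $\Ut_{ji}\in(\alpha-\eps,\beta+\eps)$, where $F_j^{-1}$ is constant. This proves the claim. Conditioning first on $V(Z_1),\dots,V(Z_n)$, we get
\begin{equation}\label{eq:gibbs}
 \E_\theta\Big[\ind_{\mathcal G}\suman(\psi^\circ_\theta-\bar\psi_\theta)(Z_i)\Bigm|\Yt\Big]=0 .
\end{equation}

\noindent\textit{Passing to the grid.} We have $\E_\theta\bar\psi_\theta=\E_\theta\psi^\circ_\theta=0$. By Lemma~\ref{lem:g}(ii) and (iii), Lemma~\ref{lem:conc}(i) applies to $\bar\psi_\theta-g$ with $\sigma=Kn^{-6\kappa}$. Outside a rare event, therefore,
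\begin{equation}\label{eq:togrid}
 \Big\|n^{-1/2}\suman\bar\psi_\theta(Z_i)-\GG_ng\Big\|\le n^{-3\kappa}.
\end{equation}

\noindent\textit{Cancellation of the displacements.} For each interior grid point let $N_{jk}=\#\{r:o_{jr}\le t_{jk}\}$, and let $t'_{jk}$ be the $N_{jk}$th smallest of $Z_{j1},\dots,Z_{jn}$. Then $\Ut_{ji}\le t_{jk}$ if and only if $Z_{ji}\le t'_{jk}$. By regularity of $o$ and Lemma~\ref{lem:conc}(ii), outside a rare event $\max_{j,k}|t'_{jk}-t_{jk}|\le n^{-9/20}$.

On that event let $\varphi_j$ be the increasing piecewise linear bijection of $[0,1]$ that sends each $t_{jk}$ to $t'_{jk}$. Put $\varphi=(\varphi_1,\dots,\varphi_d)$ and $g_\varphi=g\circ\varphi^{-1}$. Then $g_\varphi(Z_i)=g(\Ut_i)$, so
\begin{equation}\label{eq:cancel}
 \GG_ng=\widetilde\Delta_n-\sqrt n\int g_\varphi(u)\,c(u;\theta)\,du-\GG_n(g_\varphi-g).
\end{equation}
The function $g$ is a combination of at most $\eps^{-d}$ indicators of rectangles, with coefficients of norm at most $\eps^{-1}$. By Lemma~\ref{lem:conc}(iii), outside a rare event the last term has norm at most $2^d\eps^{-d-1}n^{-1/5}\le2^dn^{-1/20}$.

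To evaluate the integral, put $A=\varphi-\mathrm{id}\in\mathcal A$ and $h=\theta-\theta_0$. After the substitution $u\mapsto\varphi(u)$ the integral becomes $\int g\,p_1$, where $p_\tau$ is the path of Lemma~\ref{lem:paths} starting at $\theta_0$. Its size is $\omega\le r_n+2n^{-9/20}/\eps$. By Lemma~\ref{lem:g}(i) the first-order contribution $\E\,gs_A$ of the displaced grid points vanishes. Hence \eqref{eq:taylor} gives
\[
 \Big\|\sqrt n\int g_\varphi(u)\,c(u;\theta)\,du-\sqrt n\,I_n(\theta-\theta_0)\Big\|\le K\sqrt n\,\eps^{-1}\omega^2\le Kn^{-1/4}.
\]

\noindent\textit{Taking conditional expectations.} Define
\[
 \xi=n^{-1/2}\suman\big\{\ind_{\mathcal G}\bar\psi_\theta(Z_i)+\ind_{\mathcal G^c}\psi^\circ_\theta(Z_i)\big\}-\widetilde\Delta_n+\sqrt n\,I_n(\theta-\theta_0).
\]
By \eqref{eq:togrid}, \eqref{eq:cancel} and the last two bounds, $\|\xi\|\le Kn^{-3\kappa}$ outside a rare event $\mathcal N$. By Lemma~\ref{lem:g}(ii), $\E_\theta\|\xi\|^2\le n^K$. The Cauchy--Schwarz and Markov inequalities show that the event $\E_\theta[\|\xi\|\ind_{\mathcal N}\mid\Yt]>n^{-3\kappa}$ is rare. By \eqref{eq:scoreid} and \eqref{eq:gibbs},
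\[
 \E_\theta[\xi\mid\Yt]=n^{-1/2}\nabla\log L_n(\theta)-\widetilde\Delta_n+\sqrt n\,I_n(\theta-\theta_0).
\]
So, for some $a>0$, the event $\mathcal E_\theta$ that this vector has norm larger than $n^{-2\kappa}/2$ satisfies $\Pr_\theta(\mathcal E_\theta)\le\exp(-n^a)$, uniformly in $\theta\in\Theta_n$.

\medskip

\noindent\textit{Uniformity in $\theta$.} Now draw the sample under $\theta_0$. Taylor's formula gives
\[
 \sup_{\theta\in\Theta_n}\Big|\suman\log\frac{c(Z_i;\theta)}{c(Z_i;\theta_0)}\Big|\le r_n\Big\|\suman\psi(Z_i)\Big\|+Knr_n^2\max_ib(Z_i)^m .
\]
By Lemma~\ref{lem:conc}(i) and \eqref{eq:tail}, the right-hand side is at most $n^{a/2}$ outside a rare event $\mathcal N'$. Thus $\Pr(\mathcal E_\theta)\le\Pr(\mathcal N')+\exp(n^{a/2}-n^a)$, and $\mathcal E_\theta$ is rare under $\theta_0$. So is the union of these events over a net of $\Theta_n$ with polynomially many points. By Lemma~\ref{lem:crude}, a sufficiently fine such net controls the supremum over $\Theta_n$.
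\end{proof}

\begin{lemma}\label{lem:far}
Fix margins for which (I) holds, a finite measure $\mu$ on $\Theta$ and a compact set $\Theta_1\subset\Theta$. There is $\kappa_1>0$ such that, with $q_n=\exp\{-\kappa_1(\log n)^{2\gamma}\}$, for all large $n$ and all regular $o$,
\[
 \Pr\bigg(\int_{\Theta\setminus\Theta_n}\frac{L_n(\theta)}{L_n(\theta_0)}\,\mu(d\theta)+\sup_{\theta\in\Theta_1\setminus\Theta_n}\frac{L_n(\theta)}{L_n(\theta_0)}>q_n\bigg)\le q_n .
\]
\end{lemma}

\begin{proof}
Let $\widetilde H_n$ be the empirical distribution function of $\Yt_1,\dots,\Yt_n$. Let $W$ be the uniform distance between $C(\cdot;\theta)$ and the empirical distribution function of $Z_1,\dots,Z_n$. Then $\max_{j,i}|\Ut_{ji}-Z_{ji}|\le W+n^{-1/2}\log n$. Since copulas are $1$-Lipschitz in each argument,
\[
 \sup_y|\widetilde H_n(y)-H(y;\theta)|\le(d+1)W+d\,n^{-1/2}\log n .
\]
Let $\mathcal E$ be the event $\sup_y|\widetilde H_n(y)-H(y;\theta_0)|\le\kappa_0r_n/2$. By (I), Lemma~\ref{lem:conc}(ii) and $\gamma>1$, we can choose $\kappa_1$ so that $\Pr(\mathcal E^c)\le q_n^3$ and $\Pr_\theta(\mathcal E)\le q_n^3$ for all $\theta\notin\Theta_n$. By \eqref{eq:exact},
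\[
 \E\big[\ind_{\mathcal E}L_n(\theta)/L_n(\theta_0)\big]=\Pr_\theta(\mathcal E)\le q_n^3,\qquad\theta\notin\Theta_n .
\]
Integrate this bound with respect to $\mu$, and also sum it over a net in $\Theta_1\setminus\Theta_n$ with polynomially many points. By Lemma~\ref{lem:crude}, applied to a compact neighbourhood of $\Theta_1$, the net can be chosen so that the supremum is at most twice the maximum over the net. Markov's inequality completes the proof, because $q_n$ is eventually smaller than any power of $1/n$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:lan} and \ref{thm:bvm}}

\begin{proof}[Proof of Theorem~\ref{thm:lan}]
Let $\mathcal B$ be the set of pairs $(r,o)$ such that $o$ is regular and the event of Lemma~\ref{lem:score} occurs. Lemmas~\ref{lem:transfer} and~\ref{lem:score} give $\Pr\{(R,O)\in\mathcal B\}\le K(\log n)^{m+1}n^{-a}$ for some $a>0$. By Lemma~\ref{lem:conc}(ii), $O$ is regular with probability tending to one. So the expansion of Lemma~\ref{lem:score} holds for the actual data with probability tending to one, uniformly in the margins.

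For the actual data $\Ut_i=U_i$, so $\widetilde\Delta_n=n^{-1/2}\sum_ig(U_i)$ is a normalised sum of independent centred variables. Lemma~\ref{lem:g}(iv) yields
\[
 \E\|\widetilde\Delta_n-\Delta_n\|^2\le Kn^{-12\kappa},\qquad\|I_n-I_*\|\le Kn^{-6\kappa}.
\]
Now integrate the expansion along the segment from $\theta_0$ to $\theta_0+h/\sqrt n$. With probability tending to one, the resulting error is at most $Kn^{-2\kappa}(\log n)^{2\gamma}\le n^{-\kappa}$ for all $\|h\|\le(\log n)^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bvm}]
Nonsingularity is Lemma~\ref{lem:nonsing}. Take $\gamma>(m+1)/2$. Lemma~\ref{lem:transfer}, applied as above, shows that the probability in Lemma~\ref{lem:far} tends to zero for the actual data as well.

(i) Let $\pi$ be the prior density. The posterior density of $h=\sqrt n(\theta-\theta_0)$ is proportional to
\[
 \pi(\theta_0+h/\sqrt n)\,L_n(\theta_0+h/\sqrt n)/L_n(\theta_0).
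\]
By Theorem~\ref{thm:lan} this equals $\pi(\theta_0)\exp(h\tr\Delta_n-h\tr I_*h/2)\{1+o_P(1)\}$ uniformly on $\|h\|\le(\log n)^\gamma$. With probability tending to one, its integral over the remaining $h$ is at most $n^{p/2}q_n\to0$. Since $\Delta_n=O_P(1)$, the integral of the Gaussian function over that region is also $o_P(1)$, and its total integral is bounded away from zero. Normalising gives \eqref{eq:bvm}.

(ii) With probability tending to one the maximiser $\widehat\theta_n$ lies in $\Theta_n$. Put $\widehat h=\sqrt n(\widehat\theta_n-\theta_0)$ and $h_*=I_*^{-1}\Delta_n$. Comparing the values of $L_n$ at these two local parameters by Theorem~\ref{thm:lan}, we obtain $(\widehat h-h_*)\tr I_*(\widehat h-h_*)\le4n^{-\kappa}$ with probability tending to one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cred}]
By \eqref{eq:bvm}, each marginal posterior quantile of $h$ differs by $o_P(1)$ from the corresponding quantile of $\mathsf N_p(I_*^{-1}\Delta_n,I_*^{-1})$. As $\Delta_n$ converges in law to $\mathsf N_p(0,I_*)$, the statements on medians and intervals follow. For the mean, use Lemma~\ref{lem:far} with $\mu(d\theta)=(1+\|\theta-\theta_0\|)\Pi(d\theta)$ and repeat the proof of (i) with the weight $1+\|h\|$.
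\end{proof}

\section{Some results on the discretised efficient score}\label{app:g}

Hardy's inequality bounds the $L^q$-norm of $A_j(u)/\{u(1-u)\}$ by a multiple of $\|A_j'\|_q$, for $1<q<\infty$. Together with (C2) this gives
\begin{equation}\label{eq:hardy}
 \|s_A\|_q\le K\sum_j\|A_j'\|_q,\qquad 4/3\le q\le4,\quad A\in\mathcal A .
\end{equation}
Let $\mathcal A_n$ consist of those $A\in\mathcal A$ whose components are linear on each cell. Trimming requires the least favourable direction to have a bounded moment of order larger than two. We obtain it by the interpolation argument that \citet{Meyers63} used for elliptic equations.

\begin{lemma}\label{lem:meyers}
There is $q\in(2,4]$, not depending on $n$ or on the margins, with the following property. For each $k\le p$ there is $A^{(k)}\in\mathcal A_n$ such that $\sum_j\|(A_j^{(k)})'\|_q\le K$ and $\E[\psi_k-s_{A^{(k)}}\mid G]$ is orthogonal to $s_A$ for all $A\in\mathcal A_n$.
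\end{lemma}

\begin{proof}
We work in the spaces $L^q(\{1,\dots,d\}\times(0,1))$. For $v=(v_1,\dots,v_d)$, let $Pv$ be obtained by averaging each $v_j$ over the cells and subtracting its integral. Then $P$ is an orthogonal projection on $L^2$ and has norm at most $2$ on each $L^q$. Let $A^v\in\mathcal A_n$ have derivative $Pv$, and put $Sv=\E[s_{A^v}\mid G]$.

By \eqref{eq:hardy}, $S$ has norm at most $K$ for the exponents $4/3$, $2$ and $4$. By duality, $S^*$ and $N=S^*S$ have norm at most $K$ for the exponent $4$. By Lemma~\ref{lem:paths}(ii), the conditional expectation of $Sv$ given the cell of $U_j$ is $(Pv)_j(U_j)$. Hence $\|Pv\|_2^2\le d\|Sv\|_2^2$. On $L^2$ we therefore have $P/d\le N\le K_0P$ for a constant $K_0\ge1$.

The operator $T=P-N/K_0$ has norm at most $1-1/(dK_0)$ on $L^2$ and at most $K$ on $L^4$. By the Riesz--Thorin theorem there are $q\in(2,4]$ and $\varrho<1$, depending only on these constants, such that $T$ has norm at most $\varrho$ on $L^q$. Since $\psi_k\in L^4$, the series
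\[
 v=K_0^{-1}\sum_{l\ge0}T^lS^*\psi_k
\]
has $L^q$-norm at most $K$. It satisfies $Pv=v$ and $Nv=S^*\psi_k$. These are the normal equations for the projection of $\psi_k$ on the range of $S$, so $A^{(k)}=A^v$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:g}
Define the functions \eqref{eq:defs} with the directions of Lemma~\ref{lem:meyers}, and put $\eta=(1/2-1/q)/4$. For all large $n$, uniformly in $\theta\in\Theta_n$ and in the margins:
\begin{enumerate}
\item[(i)] $\E\,g=0$, $\E\,g\psi\tr=I_n$, and $\E\,gs_A=0$ for all $A\in\mathcal A$;
\item[(ii)] $\|\psi^\circ_\theta\|+\|\bar\psi_\theta\|\le K\eps^{-1/2}(b+\log n)^m$ and $\|g\|\le\eps^{-1}$ pointwise;
\item[(iii)] $\E_\theta\|\bar\psi_\theta-g\|^2\le K\eps^{2\eta}$;
\item[(iv)] $\E\|g(U)-\psi_*(Y)\|^2\le K\eps^{2\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat one component, so in (ii)--(iv) we write $A$ for $A^{(k)}$ and regard the scores as scalar.

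(i) By Lemma~\ref{lem:paths}(ii), $\E[s_A\mid G]$ depends only on the values of $A$ at the grid points. So the orthogonality in Lemma~\ref{lem:meyers} extends from $\mathcal A_n$ to $\mathcal A$. It follows that $\E\,g\psi\tr=\E\,g(\psi^\circ_{\theta_0})\tr=\E\,gg\tr$. Also $\E\,g=\E\,\psi^\circ_{\theta_0}=0$.

(ii) The derivative $A_j'$ is constant on cells of length at least $\eps$ and has bounded $L^2$-norm. Hence $|A_j'|$ and $|A_j(u)|/\{u(1-u)\}$ are at most $K\eps^{-1/2}$, and (C1) gives $|\psi^\circ_\theta|\le K\eps^{-1/2}b^m$. Conditioning on $V$ averages only over coordinates that lie in cores, where $|x_j|\le\log n$. This gives the bound for $\bar\psi_\theta$.

Each product $Q$ of cells contains a cube of side $\eps/2$ inside $[\eps/4,1-\eps/4]^d$. By (C1), $\Pr(U\in Q)\ge e^{-z}$ with $z=K(\log n)^m$. Splitting according to whether $b\le3z$ and using \eqref{eq:tail}, we get $\E[b^m\mid U\in Q]\le Kz^m$. Thus $|g|\le K\eps^{-1/2}z^m\le\eps^{-1}$.

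(iii) We first take $\theta=\theta_0$. Put $f=\psi^\circ_{\theta_0}+\sum_jA_j'(u_j)$. The added terms are functions of $G$, so $\bar\psi_{\theta_0}-g=\E[f\mid V]-\E[f\mid G]$. Moreover $\|f\|_q\le K$ by \eqref{eq:hardy} and Lemma~\ref{lem:meyers}.

\medskip

\noindent\textit{Removing the boundary strip.} Let $\chi_\delta(u)$ be the product over $j$ of continuous piecewise linear cut-offs that equal one for $u_j\in[\delta,1-\delta]$ and zero for $u_j\notin[\delta/2,1-\delta/2]$. Take $\delta=\eps^{1/4}$ and $f_1=\chi_\delta f$. By H\"older's inequality,
\begin{equation}\label{eq:trim}
 \|f-f_1\|_2\le\|f\|_q(2d\delta)^{1/2-1/q}\le K\eps^\eta .
\end{equation}
Let $\partial_j=\partial/\partial u_j$, and let $\zeta_n$ denote a power of $\log n$ that may change from line to line. Using (C1), $|A_j|\le K$ and $\int|A_j'|\le K$, we obtain
\begin{equation}\label{eq:var}
 |f_1|\le\zeta_n\delta^{-1},\qquad\int|\partial_j(f_1c)|\,du\le\zeta_n\delta^{-2},\qquad\int|\partial_j(\chi_\eps c)|\,du\le\zeta_n .
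\end{equation}

\noindent\textit{The interior.} Let $M^V$ and $M^G$ be the conditional expectations given $V$ and $G$ under Lebesgue measure. Each is a tensor product of one-dimensional averaging operators, which are $L^1$-contractions. On a single cell the two one-dimensional operators, applied to a function $\phi$, differ in $L^1$ by at most $8\eps$ times the oscillation of $\phi$ on that cell. This is because the part of the cell outside the core has length at most $4\eps$. Summing over the cells and changing one coordinate at a time gives, for Lipschitz $\phi$,
\[
 \int|M^V\phi-M^G\phi|\,du\le8\eps\sum_j\int|\partial_j\phi|\,du .
\]
Apply this to $f_1c$ and to $\chi_\eps c$, and note that $\int(1-\chi_\eps)c\le2d\eps$. By \eqref{eq:var},
\[
 \int|(M^V-M^G)(f_1c)|\,du\le\zeta_n\eps\delta^{-2},\qquad\int|(M^V-M^G)c|\,du\le\zeta_n\eps .
\]
Put $e=\E[f_1\mid V]-\E[f_1\mid G]$. Since $\E[f_1\mid V]=M^V(f_1c)/M^Vc$, and similarly for $G$,
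\[
 e\,M^Vc=(M^V-M^G)(f_1c)-\E[f_1\mid G]\,(M^V-M^G)c .
\]
As $e$ is a function of $V$, it follows that $\E|e|=\int|e|\,M^Vc\,du\le\zeta_n\eps\delta^{-2}$. Consequently
\[
 \E\,e^2\le2\sup|f_1|\;\E|e|\le\zeta_n\eps\delta^{-3}=\zeta_n\eps^{1/4}.
\]
Together with \eqref{eq:trim} and $\eta\le1/16$, this proves (iii) for $\theta=\theta_0$.

\medskip

\noindent\textit{General $\theta\in\Theta_n$.} For large $n$ the set $\{b^m\le n^{1/20}\}$ is determined by $V$. On this set (C1) gives
\[
 |\log c(\cdot;\theta)-\log c(\cdot;\theta_0)|\le Kr_nn^{1/20},\qquad|\psi^\circ_\theta-\psi^\circ_{\theta_0}|\le Kr_n\eps^{-1/2}n^{1/20}.
\]
Hence on this set $c(\cdot;\theta)\le2c(\cdot;\theta_0)$ and $|\bar\psi_\theta-\bar\psi_{\theta_0}|\le Kr_n\eps^{-1/2}n^{1/10}\le n^{-1/4}$. By (ii) and \eqref{eq:tail}, its complement contributes less than any power of $1/n$. This proves (iii).

(iv) By \eqref{eq:nested} and (i), $g$ is a function of $Y$ and is orthogonal to $\mathcal T$. The projection of $\E[\psi^\circ_{\theta_0}\mid Y]$ on the orthogonal complement of $\mathcal T$ is $\psi_*$. Therefore
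\[
 \|\psi_*-g\|_2\le\big\|\E[\psi^\circ_{\theta_0}\mid Y]-g\big\|_2=\big\|\E[\bar\psi_{\theta_0}-g\mid Y]\big\|_2\le K\eps^\eta.\qedhere
\]
\end{proof}

\section{Further auxiliary results}

In the first two lemmas, $K$ and $m$ may depend on the compact set involved.

\begin{lemma}\label{lem:paths}
Let $A\in\mathcal A$ and $h\in\RR^p$ satisfy $\omega:=\|h\|+\max_j\|A_j'\|_\infty\le1/2$. Suppose that $\theta+\tau h$ lies in a fixed compact subset of $\Theta$ for $|\tau|\le1$. Put
\[
 p_\tau(u)=c\big(u_1+\tau A_1(u_1),\dots,u_d+\tau A_d(u_d);\theta+\tau h\big)\prod_j\{1+\tau A_j'(u_j)\}.
\]
\begin{enumerate}
\item[(i)] Integrals of bounded functions against $p_\tau$ or $\prod_ip_\tau(u_i)$ may be differentiated twice in $\tau$ under the integral sign. For bounded $f$,
\begin{equation}\label{eq:taylor}
 \Big|\int fp_1-\E_\theta f-\E_\theta f\{h\tr\psi(\cdot;\theta)+s_A(\cdot;\theta)\}\Big|\le K\omega^2\sup|f| .
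\end{equation}
\end{enumerate}
Moreover, the following hold for all $\theta\in\Theta$ and all $A\in\mathcal A$.
\begin{enumerate}
\item[(ii)] $\E_\theta[\psi\mid U_j]=0$, $\E_\theta[s_A\mid U_j]=A_j'(U_j)$ and $\E_\theta[\ell_j\mid U_j]=0$. For $t\in[0,1]^d$, $\E_\theta[s_A\ind\{U\le t\}]$ depends on $A$ only through $A_1(t_1),\dots,A_d(t_d)$.
\item[(iii)] If $D$ is the set of order constraints of any data array, then
\[
 \nabla\log\Pr_\theta(Z\in D)=\E_\theta\Big[\sum_i\psi(Z_i;\theta)\Bigm|Z\in D\Big],\qquad\E_\theta\Big[\sum_is_A(Z_i;\theta)\Bigm|Z\in D\Big]=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The map $u\mapsto u+\tau A_j(u)$ is an increasing bijection of $(0,1)$. So $p_\tau$ is a density, and its $j$th margin has density $1+\tau A_j'\le3/2$. Since $|A_j(u)|\le\omega\min(u,1-u)$, the $k$th $\tau$-derivative of $\logit\{u+\tau A_j(u)\}$ is at most $K\omega^k$ in absolute value, for $k=1,2$. By (C1),
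\[
 |\partial_\tau^kp_\tau|\le K\omega^kb^{2m}p_\tau,\qquad k=1,2 .
\]
All moments of $b$ under $p_\tau$ are bounded uniformly in $\tau$, and $p_\tau$ is uniformly bounded on each set $\{b\le z\}$. Hence these derivatives are continuous in $\tau$ as elements of $L^1$. Fubini's theorem justifies the differentiation, and the same argument applies to products. The derivative of $\log p_\tau$ at zero is $h\tr\psi+s_A$, so Taylor's formula gives \eqref{eq:taylor}.

For (ii) and (iii) we may rescale $A$ and $h$. The first two identities in (ii) follow by differentiating the $j$th margin of $p_\tau$. The third follows from the second with $A_j(u)=u(1-u)$ and the other components zero. The last statement holds because, for $h=0$, the distribution function of $p_\tau$ at $t$ is $C((t_j+\tau A_j(t_j))_j;\theta)$. For (iii), differentiate $\int_D\prod_ip_\tau(u_i)$. Increasing transformations of the coordinates preserve $D$, so this integral equals $\Pr_{\theta+\tau h}(Z\in D)$ whatever $A$ is.
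\end{proof}

\begin{lemma}\label{lem:crude}
On each compact subset of $\Theta$, for all large $n$ and all data arrays, the gradient and Hessian of $\log L_n$ have norm at most $n^K$.
\end{lemma}

\begin{proof}
The set $D_n\cap[1/4,3/4]^{d\times n}$ has volume at least $2^{-nd}(n!)^{-d}$. Hence $L_n(\theta)\ge e^{-n^2}$ for large $n$. By \eqref{eq:tail}, the conditional expectation of $\max_ib(Z_i)^{2m}$ given $Z\in D_n$ is at most $Kn^{4m}$. The gradient is the conditional mean of $\sum_i\psi(Z_i;\theta)$. The Hessian is its conditional covariance plus the conditional mean of its derivative. The claim follows from (C1).
\end{proof}

\begin{lemma}\label{lem:conc}
Let $Z_1,\dots,Z_n$ be drawn from any copula, with empirical process $\GG_n$.
\begin{enumerate}
\item[(i)] Suppose that $|f|\le n^{1/8}b^m$ and that $f(Z_1)$ has second moment at most $\sigma^2$, where $\sigma\ge n^{-1/8}$. For each fixed $\rho>0$ the event $|\GG_nf|>\sigma n^\rho$ is rare.
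\item[(ii)] For all $z>0$, the probability that $\sup_u|\GG_n\ind\{\cdot\le u\}|>z$ is at most $Ke^{-z^2}$.
\item[(iii)] The event that $|\GG_n(\ind\{\cdot\le u\}-\ind\{\cdot\le v\})|>n^{-1/5}$ for some $u,v\in[0,1]^d$ with $\|u-v\|_\infty\le n^{-9/20}$ is rare.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replace $f$ by $f\ind\{b^m\le n^{1/8}\}$. By \eqref{eq:tail}, this changes the sample values only on a rare event, and it changes the mean by less than any power of $1/n$. The new function is bounded by $n^{1/4}$. Bernstein's inequality bounds the probability by $2\exp\{-\min(n^{2\rho},n^{1/8})/K\}$.

(ii) This is the inequality of \citet{Kiefer61}; the constant depends only on $d$.

(iii) For $u$ and $v$ on the lattice $n^{-1}\mathbb Z^d$ at distance at most $2n^{-9/20}$, the variance is at most $2dn^{-9/20}$. By Bernstein's inequality, a deviation of $n^{-1/5}/2$ has probability at most $2\exp(-n^{1/20}/K)$, and there are polynomially many such pairs. Outside a rare event, each slab $\{k/n\le u_j\le(k+1)/n\}$ contains at most $n^{1/4}$ observations. Rounding $u$ and $v$ to the lattice then changes the process by at most $Kn^{-1/4}$.
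\end{proof}

\begin{lemma}\label{lem:nonsing}
Under (I) the matrix $I_*$ is nonsingular.
\end{lemma}

\begin{proof}
For $A\in\mathcal A$, define $\bar A\in\mathcal A$ by $\bar A_j'(U_j)=\E[A_j'(U_j)\mid Y_j]$. Since $\{Y_j\le y\}=\{U_j\le F_j(y)\}$, the functions $A_j$ and $\bar A_j$ agree on the range of $F_j$. By Lemma~\ref{lem:paths}(ii), $\E[s_A\mid Y]=\E[s_{\bar A}\mid Y]$ and $\bar A_j'(U_j)=\E[s_A\mid Y_j]$. So \eqref{eq:hardy} gives
\[
 \|T\|_2\le K\sum_j\big\|\E[T\mid Y_j]\big\|_2
\]
for $T=\E[s_A\mid Y]$, and by continuity for all $T\in\mathcal T$.

Suppose that $h\tr I_*h=0$. Then $T=\E[h\tr\psi\mid Y]$ belongs to $\mathcal T$. By Lemma~\ref{lem:paths}(ii), $\E[T\mid Y_j]=0$ for all $j$, so $T=0$. Applying \eqref{eq:taylor} with $A=0$ to the indicators of $\{Y\le y\}$, we get $\sup_y|H(y;\theta_0+\tau h)-H(y;\theta_0)|=O(\tau^2)$. By (I), $h=0$.
\end{proof}

\end{document}
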